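# Spanning representations of infinite graphs and an intrinsic characterisation of end spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurkofka and Pitz proved that the end space of every graph $G$ is homeomorphic to that of a uniform $T$-graph $H$ on a special order tree $T$. We show that $H$ can be chosen on the vertex set of $G$, so that two vertex sets are joined by infinitely many disjoint paths in $G$ exactly when they are in $H$. In general $H$ cannot be a topologically end-faithful minor of $G$, which answers a question of Kurkofka and Pitz. Our construction also shows that end spaces are exactly the partition-complete subspaces of zero-dimensional monotonically normal Eberlein compacta. This determines which subspaces of an end space are end spaces, answering a question of Aurichi, Boska, Giacopello and Magalhães Júnior.

## 1. Introduction

### Terminology

We work in ZFC and regard components of graphs as vertex sets. The end space of $G$ is $\Omega(G)$. For finite $X\subseteq V(G)$, the component of $G-X$ in which an end $\varepsilon$ lives is $C(X,\varepsilon)$. For $U\subseteq V(G)$, let $\partial_GU$ be the set of ends $\varepsilon$ such that every $C(X,\varepsilon)$ meets $U$. An *end space* is a space homeomorphic to some $\Omega(G)$.

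An *order tree* is a poset $T$ with a least element in which every set $\lceil t\rceil=\{s:s\le t\}$ is well-ordered. Put $\lfloor t\rfloor=\{s:s\ge t\}$ and $\lfloor S\rfloor=\bigcup_{s\in S}\lfloor s\rfloor$. "Successor" means immediate successor, and a *limit* is a node that is neither the root nor a successor. The tree is *special* if it is a countable union of antichains.

The non-empty down-closed chains of $T$ form a compact space $\mathcal P(T)\subseteq 2^T$. Those without a maximum are the *high-rays*, and they form the *ray space* $\mathcal R(T)$. A *top* of a high-ray $\rho$ is a node $s$ with $\lceil s\rceil\setminus\{s\}=\rho$.

A *$T$-graph* [2] is a graph on $T$ in which adjacent nodes are comparable and the lower neighbours of each $t$ are cofinal in $\lceil t\rceil\setminus\{t\}$. It is *uniform* if every set $\lfloor t\rfloor\setminus\{t\}$ has finite neighbourhood (see [10, §4] for equivalent definitions).

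### Previous results

**Representation theorem** (Kurkofka and Pitz [10]). *Up to homeomorphism, the end spaces of graphs, the end spaces of uniform $T$-graphs, and the ray spaces of special trees form the same class.*

Their $T$-graph is obtained from $G$ by contracting connected sets and then splitting vertices. They also find an end-faithful $T$-graph minor in every connected graph, and ask whether such a minor can be topologically end-faithful [10, §9.1].

Three topological characterisations have since been built on this theorem.

- Pitz [14] proved that a Hausdorff space is an end space if and only if it has a clopen subbase that is nested, noetherian, $\sigma$-disjoint and hereditarily complete. He also showed that end spaces are monotonically normal and that compact ones are Eberlein.
- Aurichi, Boska, Giacopello and Magalhães Júnior [1] replaced hereditary completeness by a winning strategy in a game on the base generated by such a subbase.
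- Duzi, Fernandes and Magalhães Júnior [5] characterised end spaces by a winning strategy in a transfinite game, where the tree associated with the strategy must be special.

A subspace of an end space is known to be an end space if it is open [9], closed [14], $G_\delta$ [1] or scattered [5]. The general subspace problem is Question 4.6 of [1]. It is solved in [1] for metrizable end spaces and in [5] for subspaces of size less than $2^{\aleph_0}$.

### New results

Our first theorem represents the graph together with its ends.

**Theorem A.** *For every non-empty graph $G$ there is a special tree order $T$ on $V(G)$ such that every uniform $T$-graph $H$ has the following properties.*

1. *For all $A,B\subseteq V(G)$, there are infinitely many disjoint $A$–$B$ paths in $G$ if and only if there are in $H$.*
2. *There is a homeomorphism $h\colon\Omega(G)\to\Omega(H)$ with $h(\partial_GU)=\partial_HU$ for every $U\subseteq V(G)$.*
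3. *The inclusions of $G$ and of $H$ in $G\cup H$ induce homeomorphisms of end spaces.*

Every special tree carries a uniform $T$-graph, so Theorem A contains the difficult implication of the representation theorem. Our proof does not use that implication.

By (3), one can add edges to any graph, without changing its end space, so that it acquires a topologically end-faithful spanning uniform $T$-graph. The added edges cannot be dispensed with, even if contractions are allowed. Thus the question of Kurkofka and Pitz has a negative answer.

**Theorem B.** *There is a connected graph with $\aleph_1$ vertices that has no $T$-graph as a topologically end-faithful minor, for any order tree $T$.*

For the topological result we recall three classical notions.

- An *Eberlein compactum* is a space homeomorphic to a weakly compact subset of a Banach space.
- A Hausdorff space is *monotonically normal* if one can assign to each open $U$ and $x\in U$ an open set $\mu(x,U)$ with $x\in\mu(x,U)\subseteq U$, such that $\mu(x,U)\cap\mu(y,U')\ne\emptyset$ implies $x\in U'$ or $y\in U$.
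- A cover $\mathcal U$ of a space is *exhaustive* if every non-empty subset $S$ has a non-empty relatively open subset of the form $S\cap U$ with $U\in\mathcal U$. A filter base is *controlled* by $\mathcal U$ if one of its members lies in a member of $\mathcal U$. A space is *partition complete* if it has exhaustive covers $\mathcal U_k$ $(k\in\mathbb N)$ such that every filter base controlled by all of them has a cluster point [13, 16].

We also use the following notion. A set $W$ *splits* a set $A$ if $A\cap W$ and $A\setminus W$ are both non-empty. A *clopen subbase* is a family $\mathcal G$ of clopen sets that, together with their complements, form a subbase. It is *$\sigma$-null* if $\mathcal G=\bigcup_{k\in\mathbb N}\mathcal G_k$, where each member of $\mathcal G$ splits only finitely many members of each $\mathcal G_k$. Every nested $\sigma$-disjoint clopen subbase is $\sigma$-null.

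**Theorem C.** *The following are equivalent for a topological space $X$.*

1. *$X$ is an end space.*
2. *$X$ is homeomorphic to the ray space of a special tree.*
3. *$X$ is partition complete and embeds in a zero-dimensional monotonically normal Eberlein compactum.*
4. *$X$ is Hausdorff, is partition complete, and has a $\sigma$-null clopen subbase.*

Conditions (3) and (4) are new. Condition (3) involves no tree, game or subbase. In (4) the subbase need be neither nested nor noetherian, and the completeness condition does not refer to it.

A set $Q\subseteq X$ is *resolvable* if every non-empty subset of $X$ has a non-empty relatively open subset that $Q$ does not split. In a Hausdorff space, open, closed and scattered sets are resolvable, as are their finite Boolean combinations.

**Corollary D.**

1. *The compact end spaces are exactly the zero-dimensional monotonically normal Eberlein compacta.*
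2. *For a subspace $Y$ of an end space $X$, the following are equivalent: $Y$ is an end space; $Y$ is partition complete; $Y$ is a countable intersection of resolvable subsets of $X$.*

### Quoted results

Besides Stone duality, the $\Delta$-system lemmas and the de Bruijn–Erdős colouring theorem, we use the following.

**(F1)** Every special tree $T$ carries a uniform $T$-graph $H$ ([4]; see [10, §4]). For any such $H$ we have $\Omega(H)\cong\mathcal R(T)$ [10, §5].

**(F2)** (Direction theorem [3].) Suppose $f$ assigns to each finite $X\subseteq V(G)$ a component of $G-X$, with $f(X')\subseteq f(X)$ whenever $X\subseteq X'$. Then $f=C(\cdot,\varepsilon)$ for a unique end $\varepsilon$.

**(F3)** (Rosenthal [15].) A compact Hausdorff space is Eberlein if and only if it has a $\sigma$-point-finite separating family of open $F_\sigma$-sets. Here *separating* means that, for any two points, some member contains exactly one of them.

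## 2. Trees of clopen sets

In this section $K$ is a non-empty compact Hausdorff space with a $\sigma$-null clopen subbase $\mathcal G=\bigcup_k\mathcal G_k$. By compactness, every clopen set is a Boolean combination of members of $\mathcal G$. If a Boolean combination of sets splits $A$, then so does one of those sets. Hence

$$\text{every clopen set splits only finitely many members of each }\mathcal G_k.\tag{2.1}$$

Part (ii) of the first lemma is related to Gruenhage's theorem that $\mathcal P(T)$ is Eberlein exactly when $T$ is special [7].

**Lemma 2.1.**

(i) *$\mathcal G$ is a countable union of families of pairwise disjoint sets.*

(ii) *Let $T$ be an order tree labelled by clopen sets $W_t\subseteq K$ such that $W_t\subsetneq W_s$ whenever $s<t$. Then $T$ is special.*

*Proof.* (i) Fix $k,d\in\mathbb N$. Consider the intersection graph of those members of $\mathcal G_k$ that split at most $d$ members of $\mathcal G_k$. Of two distinct intersecting sets, one splits the other. So any $n$ vertices of this graph span at most $dn$ edges. Its finite subgraphs are therefore $(2d+1)$-colourable, and hence so is the whole graph. The colour classes, over all $k$ and $d$, are the required families.

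(ii) Fix a Boolean term $\tau$ in $m$ variables and families $\mathcal D_1,\dots,\mathcal D_m$ from (i). Put
$$\mathcal W=\{\tau(A_1,\dots,A_m):A_i\in\mathcal D_i\}.$$
Countably many such families $\mathcal W$ contain all clopen sets.

Suppose $\mathcal W$ contains a strictly decreasing sequence $\tau(A_1^n,\dots,A_m^n)$, $n\in\mathbb N$. Pass to a subsequence in which each $(A_i^n)_n$ is constant or injective. Let $B_i$ be the constant value in the first case and $\emptyset$ in the second. For each point $x$ and all large $n$, we have $x\in A_i^n$ if and only if $x\in B_i$. So the sequence has the open intersection $\tau(B_1,\dots,B_m)$. By compactness it is eventually constant, a contradiction.

Thus each node has only finitely many nodes below it with label in $\mathcal W$. Among the nodes labelled in $\mathcal W$, those with exactly $n$ such nodes below them form an antichain. ∎

**Lemma 2.2.** *Every open $U\subseteq K$ is a disjoint union of clopen subsets of $K$.*

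*Proof.* Let $\mathcal C$ consist of the sets $A\setminus\bigcup\mathcal F$, where $A$ is a finite intersection of members of $\mathcal G$ (possibly $A=K$), and $\mathcal F\subseteq\mathcal G$ is a finite inclusion-minimal cover of $A\setminus U$. These are clopen subsets of $U$. They cover $U$: every point of $U$ has a basic neighbourhood $A\setminus\bigcup\mathcal F\subseteq U$, and we may shrink $\mathcal F$ to a minimal cover of $A\setminus U$.

For a fixed $A$ there are only countably many choices of $\mathcal F$; this is Miščenko's lemma. Indeed, otherwise uncountably many of them, all of the same size, form a $\Delta$-system. By minimality its root leaves a point of $A\setminus U$ uncovered. That point lies in uncountably many members of $\mathcal G$, contrary to Lemma 2.1(i).

A set that splits $A\setminus\bigcup\mathcal F$ also splits each of the sets intersected to form $A$. So by (2.1), every clopen set splits only countably many members of $\mathcal C$.

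Given $C\in\mathcal C$, start with $\{C\}$ and repeatedly add all members of $\mathcal C$ split by a member already present. After $\omega$ steps we have a countable family closed under this operation. Let $N(C)$ be its union. Every member of $\mathcal C$ that meets $N(C)$ is contained in $N(C)$. Hence $N(C)$ is the union of the component of $C$ in the intersection graph of $\mathcal C$.

The distinct sets $N(C)$ therefore partition $U$. Each is a countable union of clopen sets, and so a disjoint union of clopen sets. ∎

A *rule* assigns to each non-empty clopen $W\subseteq K$ and each $k\in\mathbb N$ a possibly empty family $\Pi(W,k)$ of pairwise disjoint non-empty clopen proper subsets of $W$, such that

$$\text{if }W\text{ splits }A\in\mathcal G_k,\text{ then }A\text{ splits no member of }\Pi(W,k).\tag{$*$}$$

Trees of clopen sets in which every high-ray singles out one point also underlie [1, 5, 14]. The next lemma shows that $(*)$ suffices to produce one.

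**Lemma 2.3.** *For every rule there are a special tree $T$, non-empty clopen sets $W_t$ and numbers $k(t)\in\mathbb N$, for $t\in T$, with the following properties.*

(a) *The root has label $K$. Labels strictly decrease along chains, and incomparable nodes have disjoint labels.*

(b) *The labels of the successors of $t$ are exactly the members of $\Pi(W_t,k(t))$.*

(c) *On every high-ray, $k(\cdot)$ takes every value cofinally often.*

(d) *For every high-ray $\rho$, the set $Z_\rho=\bigcap_{t\in\rho}W_t$ has exactly one boundary point $p_\rho$. The labels of the tops of $\rho$ partition $Z_\rho\setminus\{p_\rho\}$.*

(e) *Every neighbourhood of $p_\rho$ is split by $W_t$ for all large $t\in\rho$. It also contains a set $W_t\setminus\bigcup_{s\in F}W_s$, where $t\in\rho$ and $F$ is a finite set of tops of $\rho$.*

*Proof.* Let $k_0,k_1,\dots$ list every natural number infinitely often. A node of height $\lambda+n$, where $\lambda$ is zero or a limit and $n<\omega$, receives the number $k_n$. This ensures (c). We build $T$ level by level, starting with the root and using (b) at successor levels.

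At a limit level $\lambda$, consider any down-closed chain $\rho$ of order type $\lambda$ constructed so far. The closed set $Z=\bigcap_{t\in\rho}W_t$ is not open, by compactness and since the labels strictly decrease. So $Z$ has a boundary point. A neighbourhood of a boundary point meets both $Z$ and $K\setminus Z$, and is therefore split by $W_t$ for all large $t\in\rho$.

Suppose $Z$ has two boundary points $p,q$. Some $A\in\mathcal G_k$, for some $k$, contains exactly one of them. Choose $t\in\rho$ with $k(t)=k$ such that $W_t$ splits $A$, and let $s$ be the successor of $t$ in $\rho$. By $(*)$, $A$ does not split $W_s$. But $p,q\in W_s$, a contradiction.

So $Z$ has a unique boundary point $p_\rho$, and $Z\setminus\{p_\rho\}$ is open. Partition it into non-empty clopen sets by Lemma 2.2, and add a top of $\rho$ for each part.

Property (a) is maintained throughout. In particular all labels are distinct, so the recursion terminates. The tree is special by Lemma 2.1(ii). The first part of (e) was shown above. The second follows by compactness, since the sets listed there form a downward directed family of closed sets with intersection $\{p_\rho\}$. ∎

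## 3. Proof of Theorem A

### The algebra of sides

Let $G$ be a graph on $V\neq\emptyset$. A finite set $X\subseteq V$ *bounds* $S\subseteq V$ if $S$ splits no component of $G-X$. Equivalently, $X$ meets every edge between $S$ and $V\setminus S$. A set bounded by some finite set is a *side*. The sides form a Boolean algebra $\mathcal S(G)$ containing all finite sets. (For Boolean descriptions of ends, see also [12].)

**Lemma 3.1.** *If $G$ and $H$ are graphs on $V$ with $\mathcal S(G)=\mathcal S(H)$, then (1)–(3) of Theorem A hold.*

*Proof.* There is no infinite family of disjoint $A$–$B$ paths if and only if some finite set $X$ meets all $A$–$B$ paths. This holds if and only if some side $S\supseteq A$ has finite intersection with $B$. Indeed, given $X$, let $S$ be the union of $X$ and the components of $G-X$ that meet $A$. Given $S$, let $X$ be the union of $S\cap B$ and a finite set bounding $S$. This proves (1).

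Call an infinite set $I\subseteq V$ *indivisible* if, for every side $S$, either $I\cap S$ or $I\setminus S$ is finite. Put
$$u_I=\{S\in\mathcal S(G):I\setminus S\text{ is finite}\}.$$
The vertex set of a ray $R$ in an end $\varepsilon$ is indivisible, and $u_\varepsilon:=u_{V(R)}$ consists of the sides that contain some $C(X,\varepsilon)$. Distinct ends give distinct sets $u_\varepsilon$.

Conversely, let $I$ be indivisible and $X$ finite. Every union of components of $G-X$ is a side, so a single component $f(X)$ contains all but finitely many vertices of $I$. By (F2), $f=C(\cdot,\varepsilon)$ for some end $\varepsilon$, and then $u_I=u_\varepsilon$.

Thus $\varepsilon\mapsto u_\varepsilon$ identifies $\Omega(G)$ with a set that depends only on $\mathcal S(G)$. The sets $\{\varepsilon:S\in u_\varepsilon\}$, for sides $S$, form a base of the topology. Also, $\varepsilon\in\partial_GU$ if and only if every member of $u_\varepsilon$ meets $U$. This proves (2).

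Finally, $\mathcal S(G\cup H)=\mathcal S(G)\cap\mathcal S(H)=\mathcal S(G)$. In each of the three graphs, the end of a ray $R$ is identified with $u_{V(R)}$. This proves (3). ∎

For a tree order $T$ on $V$, let $\mathcal S(T)$ be the Boolean algebra generated by all sets $\lfloor t\rfloor$ and all sets $\lfloor S\rfloor$ where $S$ is a set of successors of a single node. It contains all singletons.

**Lemma 3.2.** *Let $T$ be a tree order on the vertex set of a graph $G$. Suppose that:*

(i) *$\mathcal S(T)\subseteq\mathcal S(G)$;*

(ii) *$\lfloor s\rfloor$ is connected in $G$ for every successor $s$;*

(iii) *for every high-ray $\rho$ and every finite $X\subseteq V$, there are $t\in\rho$ and a finite set $F$ of tops of $\rho$ such that $\lfloor t\rfloor\setminus\lfloor F\rfloor$ lies in one component of $G-X$.*

*Then $\mathcal S(G)=\mathcal S(T)$. Moreover, every uniform $T$-graph satisfies (i)–(iii).*

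*Proof.* Let $A$ be a side bounded by $X$. Call $t$ *bad* if $A\cap\lfloor t\rfloor\notin\mathcal S(T)$. The bad nodes form a down-closed set. Suppose the root is bad, and let $\rho$ be a maximal chain of bad nodes.

Suppose $\rho$ has a maximum $t$. Then no successor of $t$ is bad. For all but finitely many successors $s$ of $t$, the set $\lfloor s\rfloor$ avoids $X$, and so by (ii) it is not split by $A$. Hence $A\cap\lfloor t\rfloor$ is the union of $A\cap\{t\}$, one generator $\lfloor S\rfloor$, and finitely many sets $A\cap\lfloor s\rfloor\in\mathcal S(T)$. So $t$ is not bad, a contradiction.

Otherwise $\rho$ is a high-ray with no bad top. Take $t$ and $F$ from (iii). Then $A$ does not split $\lfloor t\rfloor\setminus\lfloor F\rfloor$, and $A\cap\lfloor F\rfloor\in\mathcal S(T)$. Again $t$ is not bad, a contradiction. Hence $A\in\mathcal S(T)$.

Now let $G$ be a uniform $T$-graph. The finite set $\{t\}\cup N(\lfloor t\rfloor\setminus\{t\})$ bounds $\lfloor t\rfloor$, and it bounds $\lfloor S\rfloor$ for every set $S$ of successors of $t$. This gives (i).

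Every $u>t$ has a neighbour in the interval $[t,u)$. By induction, $[t,u]$ is connected. This gives (ii), and also shows that the sets $\lfloor t\rfloor\setminus\lfloor F\rfloor$ in (iii) are connected. Given $\rho$ and $X$, choose $t\in\rho$ so large that every vertex of $X\cap\lfloor t\rfloor$ lies above all of $\rho$. Finitely many tops $F$ then satisfy $X\cap\lfloor t\rfloor\subseteq\lfloor F\rfloor$, which gives (iii). ∎

It remains to find, for an arbitrary $G$, a special tree order on $V$ satisfying (i)–(iii).

### A σ-null family in every graph

Fix a well-ordering of $V$; minima refer to this ordering. A *region* is a non-empty connected vertex set with finite neighbourhood. For finite $Y\subseteq V$, let $\mathcal C_Y$ be the set of regions with neighbourhood exactly $Y$, and put $F_Y=\bigcup\mathcal C_Y$. These regions are components of $G-Y$, so they are pairwise disjoint.

Obtain $\mathcal C'_Y$ from $\mathcal C_Y$ by deleting the region containing $\min F_Y$, if $F_Y\ne\emptyset$. (Elm and Kurkofka [6] likewise discard one component per separator.) Put $A_Y=\bigcup\mathcal C'_Y$ and
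$$\mathcal G_k=\{\{v\}:v\in V\}\ \cup\ \{A_Y:|Y|=k\}\ \cup\bigcup_{|Y|=k}\mathcal C'_Y .$$
Let $\mathcal B\subseteq\mathcal S(G)$ be the Boolean algebra generated by all the $\mathcal G_k$.

For finite sets $Y\subseteq X$, let $F_Y^X$ be the union of those regions in $\mathcal C_Y$ that avoid $X$. This omits only finitely many members of $\mathcal C_Y$. The remaining ones are exactly the components of $G-X$ with neighbourhood $Y$. Hence
$$V\setminus X=\bigsqcup_{Y\subseteq X}F_Y^X.\tag{3.1}$$

**Lemma 3.3.** *The algebra $\mathcal B$ contains all regions and all sets $F_Y$. Every side splits only finitely many members of each $\mathcal G_k$.*

*Proof.* We show by induction on $|X|$ that $F_X\in\mathcal B$ and $\mathcal C_X\subseteq\mathcal B$. By the induction hypothesis, $F_Y^X\in\mathcal B$ for all $Y\subsetneq X$. So (3.1) gives $F_X=F_X^X\in\mathcal B$. The only possible member of $\mathcal C_X\setminus\mathcal C_X'$ is $F_X\setminus A_X$, which therefore lies in $\mathcal B$ as well.

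Next we claim that a vertex $v$ lies in $A_Y$ for only finitely many $Y$ of size $k$. Otherwise there are distinct such sets $Y_0,Y_1,\dots$ forming a $\Delta$-system with root $Z$. Let $D$ be the component of $G-Z$ containing $v$.

Every region in $\mathcal C_{Y_i}$ avoids $Z$ and sends an edge to every vertex of the non-empty set $Y_i\setminus Z$. One of these regions contains $v$. So $F_{Y_i}\subseteq D$ for every $i$. Take a path in $D$ from $v$ to $\min D$. It avoids some $Y_i$, because the sets $Y_i\setminus Z$ are disjoint. The region of $\mathcal C_{Y_i}$ containing $v$ then contains $\min D$, which must equal $\min F_{Y_i}$. So this is the deleted region, contrary to $v\in A_{Y_i}$. This proves the claim.

Let $S$ be a side bounded by $X$. By the claim, all but finitely many sets $Y$ of size $k$ satisfy $A_Y\cap X=\emptyset$ and $Y\not\subseteq X$. For such $Y$, pick $y\in Y\setminus X$. Then $A_Y\cup\{y\}$ is connected in $G-X$, so $S$ splits neither $A_Y$ nor a member of $\mathcal C'_Y$. For each of the finitely many other $Y$, only finitely many members of $\mathcal C'_Y$ meet $X$, and only these can be split by $S$. Singletons are never split. ∎

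### The tree order

Let $K$ be the Stone space of $\mathcal B$; compare the compactification by ends and critical vertex sets in [11]. Each $B\in\mathcal B$ corresponds to the clopen set of ultrafilters containing $B$, and this correspondence preserves splitting. By Lemma 3.3, the families $\mathcal G_k$ give a $\sigma$-null clopen subbase of $K$. We describe a rule in terms of $\mathcal B$.

Given a non-empty $B\in\mathcal B$ and $k\in\mathbb N$, choose a finite set $X=X(B,k)$ such that:

- $X$ contains $\min B$ and bounds $B$;
- $X$ bounds every member of $\mathcal G_k$ split by $B$;
- $X$ includes every $Y$ of size $k$ for which $B$ splits $A_Y$.

This is possible by Lemma 3.3, since a non-empty $A_Y$ determines $Y=N(A_Y)$.

Let $\Pi(B,k)$ consist of the components of $G-X$ contained in $B$ and the singletons $\{x\}$ with $x\in(X\cap B)\setminus\{\min B\}$. These sets belong to $\mathcal B$, partition $B\setminus\{\min B\}$, and satisfy $(*)$. Apply Lemma 2.3, and write $B_t\in\mathcal B$ for the label of $t$.

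Put $v_t=\min B_t$. No successor of $t$ has $v_t$ in its label. By (a) it follows that
$$v_u\in B_t\iff t\le u .$$
In particular, $t\mapsto v_t$ is injective.

It is also surjective. For $v\in V$, the set $\{t:v\in B_t\}$ is a non-empty down-closed chain. It cannot be a high-ray $\rho$: the principal ultrafilter at $v$ is isolated, so it would differ from $p_\rho$ and lie in the label of a top by (d). Hence the chain has a maximum $t$, and then $v=v_t$.

Identifying $t$ with $v_t$ makes $T$ a special tree order on $V$ with $\lfloor t\rfloor=B_t$.

We check the conditions of Lemma 3.2. Each $B_t$ is a side, and every union of labels of successors of $t$ is bounded by $X(B_t,k(t))$. This gives (i). Condition (ii) holds by the choice of the rule.

For (iii), let $\rho$ be a high-ray and $X$ a finite vertex set. The ultrafilter $p=p_\rho$ is not isolated, so it is non-principal. By the second part of (e), it suffices to show that $p$ contains a component of $G-X$.

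Suppose it does not. By (3.1), $F_Y^X\in p$ for some $Y\subseteq X$. Each member of $\mathcal C_Y$ is either a component of $G-X$ or disjoint from $F_Y^X$, so none belongs to $p$. Hence $p$ contains every set obtained from $F_Y$ by removing finitely many members of $\mathcal C_Y$. In particular, $A_Y\in p$.

By (c) and (e), there is $t\in\rho$ with $k(t)=|Y|$ such that $B_t$ splits $A_Y$. Then $X'=X(B_t,k(t))$ includes $Y$. Let $s$ be the successor of $t$ in $\rho$. Since $B_s\in p$, the set $B_s$ is infinite, so it is a component of $G-X'$. Since also $F_Y^{X'}\in p$, this component meets $F_Y^{X'}$. Thus $B_s\in\mathcal C_Y$, a contradiction.

So (iii) holds. By Lemma 3.2, $\mathcal S(G)=\mathcal S(T)=\mathcal S(H)$ for every uniform $T$-graph $H$. Lemma 3.1 completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

We recall the definition from [10]. Let $H$ be a minor of $G$ with branch sets $V_h$. A ray $h_0h_1\dots$ of $H$ *tracks* a ray $v_0v_1\dots$ of $G$ if $v_{n_i}\in V_{h_i}$ for some $n_0<n_1<\cdots$. For every end $\varepsilon$ of $H$ there is a unique end $\hat\varepsilon$ of $G$ such that every ray in $\varepsilon$ tracks a ray in $\hat\varepsilon$. The minor is *topologically end-faithful* if $\varepsilon\mapsto\hat\varepsilon$ is a homeomorphism $\Omega(H)\to\Omega(G)$.

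**The graph.** We modify the binary tree with tops from [4]. Start with the binary tree on $2^{<\omega}$, and fix $I\subseteq2^\omega$ of size $\aleph_1$. For every $x\in I$:

- add a ray with vertices $(x,0),(x,1),\dots$;
- join each $(x,n)$ to $x{\restriction}n$;
- for each $n$, add a new ray $Q_{x,n}$ and join its first vertex to $(x,n)$.

Call the resulting graph $G$, and let $D_x$ be the set of vertices added for $x$. The sets $D_x$ are the components of $G-2^{<\omega}$, and each induces a locally finite tree.

The graph $G-2^{<m}$ has one component for each $\sigma\in2^m$. It consists of the finite extensions of $\sigma$ and the sets $D_x$ with $x{\restriction}m=\sigma$. Deleting finitely many further vertices outside $2^{<\omega}$ affects only finitely many of the trees $D_x$, and so leaves finitely many components. It follows that $G-X$ has finitely many components for every finite $X$. By (F2), $\Omega(G)$ is an inverse limit of finite sets, so it is compact.

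Suppose that a $T$-graph $H$, with branch sets $V_t$, is a topologically end-faithful minor of $G$. Then $\Omega(H)$ is compact, and therefore

$$\text{for finite }S\subseteq T,\text{ only finitely many components of }H-S\text{ contain a ray.}\tag{4.1}$$

For each $x$ and $n$, some ray $R_{x,n}$ of $H$ tracks a ray with a tail in $Q_{x,n}$. A branch set that meets $Q_{x,n}$ without being contained in it must contain $(x,n)$. Passing to a tail, we may therefore assume that all branch sets of $R_{x,n}$ lie in $Q_{x,n}$.

**Step 1: $T$ has only countably many limits.** If $(x,n)\in V_t$, then the component of $H-t$ containing $R_{x,n}$ has all its branch sets in $Q_{x,n}$. So by (4.1), each branch set contains only finitely many vertices of the form $(x,n)$.

Let $A$ be the countable set of nodes whose branch sets meet $2^{<\omega}$. For $t\notin A$, the set $V_t$ is a connected subset of some $D_x$. It consists of finitely many vertices $(x,n)$ and of subpaths or tails of finitely many rays $Q_{x,n}$. So it has finite neighbourhood in $G$, and $t$ has finite degree in $H$. Limits have infinite degree in a $T$-graph, so all limits lie in $A$.

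It follows that every $\lceil t\rceil$ is countable. Hence the down-closure $A'$ of $A$ is countable.

**Step 2: many components of $H-A'$ have infinite neighbourhood.** For all but countably many $x\in I$, the ray $R_{x,0}$ avoids $A'$ and so lies in a component $C_x$ of $H-A'$. The union of the branch sets of $C_x$ is connected and avoids $2^{<\omega}$, so it lies in $D_x$. In particular, the components $C_x$ are distinct.

By (4.1), each finite subset of $A'$ is the neighbourhood of only finitely many $C_x$. Thus $N_H(C_x)$ is infinite for uncountably many $x$.

**Step 3: the contradiction.** Consider such an $x$. Since $A'$ is down-closed, $C_x=\lfloor t_x\rfloor$ for a minimal node $t_x$ of $T\setminus A'$, and $N_H(C_x)$ is a chain below $t_x$. Let $\ell_x$ be the least node of $\lceil t_x\rceil$ above the first $\omega$ elements of this chain. It is a limit, and these elements are cofinal below it.

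By Step 1 there are $x\ne y$ with $\ell_x=\ell_y$. We can therefore choose
$$a_0<b_0<a_1<b_1<\cdots\qquad\text{with } a_i\in N_H(C_x),\quad b_i\in N_H(C_y).$$
The intervals $[a_i,b_i]$ are disjoint and connected in $H$. The unions of their branch sets are infinitely many disjoint connected sets in $G$, each containing a vertex with a neighbour in $D_x$ and a vertex with a neighbour in $D_y$.

Choose $m$ with $x{\restriction}m\ne y{\restriction}m$. One of these connected sets avoids the finite set $2^{<m}$. But $D_x$ and $D_y$ lie in different components of $G-2^{<m}$, a contradiction. ∎

The cardinality $\aleph_1$ is least possible: a countable connected graph has a normal spanning tree, and so is itself a $T$-graph.

## 5. Proofs of Theorem C and Corollary D

In a subspace of $\mathcal P(T)$, write $[t]$ for the clopen set of chains containing $t$, and put $[F]=\bigcup_{s\in F}[s]$. The first lemma is a variant of Pitz's observation that path spaces are ray spaces [14].

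**Lemma 5.1.** *If $T$ is special and $E\subseteq T$, then the subspace $\mathcal R(T)\cup\{\lceil t\rceil:t\in E\}$ of $\mathcal P(T)$ is homeomorphic to the ray space of a special tree.*

*Proof.* Replace each $t\in E$ by a chain $t<t_1<t_2<\cdots$ lying below all nodes previously strictly above $t$. The resulting tree $T'$ is special, because the $i$th copies of the nodes of an antichain form an antichain.

A high-ray of $T'$ contains $t_i$ if and only if it contains $t$. Hence $\rho\mapsto\rho\cap T$ embeds $\mathcal R(T')$ in $\mathcal P(T)$. Its image consists of the chains that have no maximum or have their maximum in $E$. ∎

**Lemma 5.2.** *Let $X$ be a partition-complete subspace of a compact Hausdorff space $K$. There are ordinal-valued functions $r_k$ on $K$, for $k\in\mathbb N$, such that:*

(i) *every set $\{r_k\ge\alpha\}$ is closed;*

(ii) *if $p\in K$ and, for every $k$, the level set of $r_k$ containing $p$ meets $X$, then $p\in X$.*

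*Proof.* Let the covers $\mathcal U_k$ witness partition completeness, and put $r_{-1}=0$. Given $r_{k-1}$, we define decreasing closed sets $K_\alpha$. Start with $K_0=K$ and take intersections at limits.

If $K_\alpha\ne\emptyset$, let $D$ be the set of points at which $r_{k-1}$ takes its minimum on $K_\alpha$. By (i) for $r_{k-1}$, this set is open in $K_\alpha$.

- If $D\cap X$ is not dense in $D$, put $D_\alpha=D\setminus\overline{D\cap X}$.
- Otherwise, use exhaustiveness to choose an open $O\subseteq K$ such that $O\cap D\cap X$ is non-empty and lies in a member of $\mathcal U_k$. Put $D_\alpha=O\cap D$.

In both cases $D_\alpha$ is non-empty and open in $K_\alpha$. Set $K_{\alpha+1}=K_\alpha\setminus D_\alpha$. The process exhausts $K$, and we define $r_k=\alpha$ on $D_\alpha$. Then $\{r_k\ge\alpha\}=K_\alpha$, proving (i).

Let $p$ be as in (ii), and let $D^k$ be the level set of $r_k$ containing $p$. These sets decrease with $k$. Each meets $X$, so it arose in the second case. Thus $D^k\cap X$ is dense in $D^k$ and lies in a member of $\mathcal U_k$.

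The sets $N\cap D^k\cap X$, where $k\in\mathbb N$ and $N$ is a neighbourhood of $p$, therefore form a filter base controlled by every $\mathcal U_k$. It has a cluster point in $X$ and converges to $p$. So $p\in X$. ∎

### Proof of Theorem C

The empty space satisfies all four conditions, so assume $X\neq\emptyset$. The equivalence **(1)⇔(2)** follows from Theorem A and (F1).

**(2)⇒(3).** Let $X=\mathcal R(T)$, where $T$ is the union of antichains $L_k$. Put $K=\mathcal P(T)$. The sets $[t]$ form a $\sigma$-disjoint separating clopen family, so the zero-dimensional compact space $K$ is Eberlein by (F3).

By Lemma 5.1, $K$ is a ray space, and ray spaces are monotonically normal [14]. We recall the argument. In any ray space, the sets $[t]\setminus[F]$, with $t\in x$ and $F$ a finite set of tops of $x$, form a neighbourhood base at $x$ [10, §5]. Choose $\mu(x,U)\subseteq U$ of this form.

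Suppose $z$ lies in both $\mu(x,U)=[t]\setminus[F]$ and $\mu(y,U')=[t']\setminus[F']$. We may assume $t\le t'$, so $t\in y$. If $y\notin U$, then $y$ contains some $s\in F$, and so $x\subseteq y$. The nodes $s,t'\in y$ are comparable, and $t'\in z$ while $s\notin z$. Hence $t'<s$, that is, $t'\in x$. As $x$ contains no top of $y$, we obtain $x\in U'$.

For partition completeness, let $\mathcal U_k$ consist of $X\setminus[L_k]$ and the open sets $X\cap[s]$, where $s$ is a successor of a node in $L_k$. This cover is exhaustive: a non-empty subset of $X$ either meets one of these open sets or lies in $X\setminus[L_k]$.

A filter base in $X$ controlled by all $\mathcal U_k$ has a cluster point $x\in K$. For every $k$, this point lies in the closure of a member of $\mathcal U_k$. Suppose $x$ has a maximum $t$, say $t\in L_k$. Then the neighbourhood $[t]$ of $x$ misses $X\setminus[L_k]$. Since $L_k$ is an antichain, $x$ also lies in none of the closed sets $[s]$ used in $\mathcal U_k$. This is a contradiction, so $x\in X$.

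**(3)⇒(4).** A $\sigma$-null clopen subbase restricts to one on every subspace. So it suffices to find one in a zero-dimensional monotonically normal Eberlein compactum $K$.

Open $F_\sigma$-sets in $K$ are countable unions of clopen sets. By (F3), there are therefore point-finite clopen families $\mathcal A_k$ whose union is separating. Cover each $A\in\mathcal A_k$ by finitely many clopen *pieces*, each contained in $\mu(x,A)$ for some $x\in A$. Let $\mathcal G_k$ be the family of all these pieces. Then $\bigcup_k\mathcal G_k$ is separating, so it is a clopen subbase by compactness.

Let $W$ be clopen. For $y\in K$, let $W^y$ be whichever of $W$ and $K\setminus W$ contains $y$. Choose a finite $Y\subseteq K$ such that the sets $\mu(y,W^y)$, $y\in Y$, cover $K$.

Suppose $W$ splits a piece $P\subseteq\mu(x,A)$. Pick $z\in P\setminus W^x$ and $y\in Y$ with $z\in\mu(y,W^y)$. Then $x\notin W^y$, so monotone normality gives $y\in A$. Only finitely many $A\in\mathcal A_k$ meet $Y$. Hence $W$ splits only finitely many members of $\mathcal G_k$.

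**(4)⇒(2).** Use the given subbase $\mathcal G$ to embed $X$ in $2^{\mathcal G}$, and let $K$ be its closure. The coordinates extend the members of $\mathcal G$ to a clopen subbase of $K$. Since $X$ is dense, one clopen subset of $K$ splits another exactly when this holds for their traces on $X$. So the extended subbase is $\sigma$-null, and Section 2 applies to $K$.

Take functions $r_k$ from Lemma 5.2. Let $W\subseteq K$ be non-empty and clopen. By compactness and Lemma 5.2(i), $r_k$ attains a maximum on $W$, and the set $M=M(W,k)$ on which it does so is closed. Define a rule in two cases.

- *Case I: $M\cap X=\emptyset$ or $|M|=1$.* Partition $W\setminus M$ into clopen sets, using Lemma 2.2.
- *Case II: otherwise.* Partition $W$ into two clopen sets that both meet $M$.

In either case, refine the partition by the finitely many members of $\mathcal G_k$ split by $W$, and discard empty parts. The resulting family $\Pi(W,k)$ satisfies $(*)$. Apply Lemma 2.3.

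*Claim: $p_\rho\in X$ for every high-ray $\rho$.*

Fix $k$. The maximum of $r_k$ on $W_t$ does not increase along $\rho$, so it has a constant value $\alpha$ from some $t_0\in\rho$ onwards. Put $D=r_k^{-1}(\alpha)$. For $t\ge t_0$ in $\rho$, the sets $M_t=D\cap W_t=M(W_t,k)$ are non-empty, compact and decreasing.

Consider any such $t$ with $k(t)=k$, and let $s$ be its successor in $\rho$. Since $W_s$ meets $M_t$, Case II applied at $t$. Therefore $D$ meets $X$. Also $M_t\not\subseteq W_s$, so $M_t\not\subseteq Z_\rho$.

These nodes $t$ are cofinal in $\rho$. Hence the decreasing compact sets $M_t\setminus\operatorname{int}Z_\rho$ are all non-empty. Their intersection is a non-empty subset of $Z_\rho\setminus\operatorname{int}Z_\rho=\{p_\rho\}$, so $p_\rho\in D$. Thus, for every $k$, the level set of $r_k$ containing $p_\rho$ meets $X$. The claim follows from Lemma 5.2(ii).

Let $E$ be the set of nodes $t$ for which $M(W_t,k(t))$ consists of a single point $z_t\in X$. For $t\in E$, the labels of the successors of $t$ partition $W_t\setminus\{z_t\}$. For $t\notin E$, they cover $W_t\cap X$. Define
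$$\varphi\colon K\to\mathcal P(T),\qquad \varphi(x)=\{t:x\in W_t\},$$
and put $P=\mathcal R(T)\cup\{\lceil t\rceil:t\in E\}$.

The map $\varphi$ is continuous because the labels are clopen, and closed because $K$ is compact. If $x\in X$ and $\varphi(x)$ has a maximum $t$, then $t\in E$. So $\varphi(X)\subseteq P$. Moreover,
$$\varphi^{-1}(\rho)=\{p_\rho\}\quad(\rho\in\mathcal R(T)),\qquad \varphi^{-1}(\lceil t\rceil)=\{z_t\}\quad(t\in E),$$
and all these points lie in $X$.

Thus $X=\varphi^{-1}(P)$, and $\varphi$ restricts to a continuous closed bijection $X\to P$. Lemma 5.1 now gives (2). ∎

### Proof of Corollary D

Compact spaces are partition complete. Being zero-dimensional, monotonically normal and Eberlein passes to compact subspaces. So part (1) follows from Theorem C(3).

For part (2), Theorem C(3) shows that $Y$ is an end space if and only if it is partition complete. The link between partition completeness and resolvable sets is known (compare [8, 16]); we include the argument.

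Suppose $Y$ is partition complete. Apply Lemma 5.2 to $Y$ inside a compact Hausdorff space containing $X$. Let $Q_k$ be the trace on $X$ of the union of the level sets of $r_k$ that meet $Y$. Then $Y=\bigcap_kQ_k$. In any non-empty subset of $X$, the points minimising $r_k$ form a relatively open set that $Q_k$ does not split. So each $Q_k$ is resolvable.

Conversely, let $Y=\bigcap_kQ_k$ with each $Q_k$ resolvable. Let $\mathcal V_k$ consist of the subsets of $Y$ whose closure in $X$ lies in $Q_k$. We check that $\mathcal V_k$ is exhaustive.

Given a non-empty $S\subseteq Y$, choose an open $O\subseteq X$ such that $O\cap\overline S$ is non-empty and not split by $Q_k$. This set meets $S$, so it lies in $Q_k$. By regularity there is an open $O'$ meeting $S$ with $\overline{O'}\subseteq O$. Then $O'\cap S\in\mathcal V_k$, as required.

By Theorem C, $X$ is partition complete. Take the traces on $Y$ of covers witnessing this, together with all the $\mathcal V_k$. A filter base controlled by these countably many exhaustive covers has a cluster point in $X$. That point lies in every $Q_k$, and hence in $Y$. So $Y$ is partition complete. ∎

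### The role of the compactum

In Theorem C(3), it is not enough to require monotone normality of $X$ alone. Let $X\subseteq2^{\omega_1}$ consist of $\emptyset$ and all two-element sets. It lies in the zero-dimensional Eberlein compactum of sets of size at most two. Since $\emptyset$ is its only non-isolated point, $X$ is monotonically normal and partition complete.

Suppose $X$ is identified with $\mathcal R(T)$ for a special tree $T$, with $\emptyset$ corresponding to $\rho$. As $\rho$ is countable, $\bigcap_{t\in\rho}[t]$ contains all pairs from some co-countable $J\subseteq\omega_1$. Each such pair lies in $[s]$ for a top $s$ of $\rho$.

Each of these sets $[s]$ is closed and omits $\emptyset$, so some finite set $E_s$ meets all pairs in $[s]$. For each $\alpha$, the neighbourhood $\{x:\alpha\notin x\}$ of $\emptyset$ contains all but finitely many of the sets $[s]$. Let $f(\alpha)$ be the finite union of the $E_s$ over these exceptional tops.

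For distinct $\alpha,\beta\in J$ we then have $\alpha\in f(\beta)$ or $\beta\in f(\alpha)$. For some $d$, there are $2d+2$ elements $\alpha\in J$ with $|f(\alpha)|\le d$. They form $(d+1)(2d+1)$ pairs, but $f$ accounts for at most $d(2d+2)$ of these. So $X$ is not an end space.
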